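\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newcommand{\la}{\langle} \newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\R}{\mathbb{R}} \newcommand{\C}{\mathbb{C}}
\newcommand{\Hs}{\mathcal{H}} \newcommand{\Cc}{\mathcal{C}}
\newcommand{\Nc}{\mathcal{N}} \newcommand{\F}{\mathcal{F}}
\newcommand{\Oc}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark} \newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The cubic Dirac equation]{The cubic Dirac equation in
  $H^{\frac12}(\R^2)$: An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A short and self-contained proof is given of the theorem of Bejenaru
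  and Herr on small data global well-posedness and scattering for the
  cubic Dirac equation in $H^{\frac12}(\R^2)$. It is based on a
  summability property of the bilinear $L^2$ estimate over disjoint
  time intervals, which follows from an explicit kernel bound and
  the conservation of charge.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sect:intro}
In this paper we revisit the small data theory of the cubic Dirac
equation in two space dimensions. Our goal is to reach the critical
regularity by elementary means.

For a mass $M\in\R$ and a spinor field $\psi:\R\times\R^2\to\C^2$, the
equation, also known as the Soler model \cite{So}, reads
\begin{equation}\label{eq:dirac}
  (-i\gamma^\mu\partial_\mu+M)\psi=\la\gamma^0\psi,\psi\ra\psi,
  \qquad \psi(0)=\psi_0,
\end{equation}
with
\[
\gamma^0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\gamma^1=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
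\gamma^2=\begin{pmatrix}0&-i\\-i&0\end{pmatrix}.
\]
The scaling of the massless equation singles out the regularity
$H^{\frac12}(\R^2)$. Above this threshold, local well-posedness is due
to Pecher \cite{Pe}. At the threshold, global well-posedness and
scattering for small data were proved by Bournaveas and Candy
\cite{BC} for $M=0$ and by Bejenaru and Herr \cite{BH} for $M\neq0$.
The main obstacle is the lack of an $L^2_tL^\infty_x$ Strichartz
estimate. Both papers overcome it by building function spaces from
families of coordinate frames, in the spirit of Tataru's work on wave
maps \cite{Ta}.

The work closest to ours is that of Candy and Herr \cite{CH}, who
found a second proof, uniform in $M$ and valid also in three
dimensions. They replace the frames by dyadic atomic spaces $U^a$ with
$a<2$. The key input is then the bilinear Fourier restriction theory
of Candy \cite{Ca}, which rests on wave packets and induction on
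scales. See \cite{CHN} for recent results on large solutions, and
\cite{Be} for an account of the general problem of transferring
bilinear $L^2$ estimates from free to nonlinear waves.

The proof given here uses neither frames nor restriction theory. It
also needs no Strichartz estimates and no decomposition in frequency
size, angle or modulation. The only outside facts it uses are textbook
ones, such as Plancherel's theorem, the embedding
$\dot H^{\frac12}(\R^2)\subset L^4(\R^2)$ and the formula for the
Yukawa potential in $\R^3$.

Let $U(t)$ be the free Dirac group and let $\Hs$ be the space with norm
\[
\|f\|_{\Hs}=\|(M^2-\Delta)^{\frac14}f\|_{L^2(\R^2)}.
\]
Thus $\Hs=H^{\frac12}(\R^2)$ if $M\ne0$, and
$\Hs=\dot H^{\frac12}(\R^2)$ if $M=0$. For a closed interval $I$, let
$X(I)$ consist of those $u\in C(I;\Hs)$ for which $U(-t)u(t)$ has
finite $\frac53$-variation in $\Hs$; the norm is given in Section
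\ref{sect:spaces}. We prove the following.

\begin{thm}\label{thm:main}
  There is an absolute constant $\varepsilon>0$ such that the
  following holds for all $M\in\R$ and all $\psi_0\in\Hs$ with
  $\|\psi_0\|_\Hs\le\varepsilon$.

  {\rm i)} The problem \eqref{eq:dirac} has a global solution
  $\psi\in X(\R)\subset C_b(\R;\Hs)$. On each compact interval
  $I\ni0$ it is the only solution in $X(I)$.

  {\rm ii)} The map $\psi_0\mapsto\psi$ is Lipschitz continuous with
  values in $X(\R)$.

  {\rm iii)} There are $\psi_{\pm\infty}\in\Hs$ such that
  $\|\psi(t)-U(t)\psi_{\pm\infty}\|_\Hs\to0$ as $t\to\pm\infty$.
\end{thm}

For $M\neq0$ this is \cite[Theorem 1.1]{BH}. The case $M=0$ and the
uniformity in $M$, known from \cite{BC,CH}, require no extra work. The
solution is the limit of the Picard iterates, so for sufficiently
small data it is the one constructed in these papers.

The argument goes as follows. The nonlinearity can be written in terms
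of the determinant $[a,b]=a_1b_2-a_2b_1$ of two spinors. For a
function $u$ and a time interval $I$ we set
\begin{equation}\label{eq:omega}
  \omega_u(I)=\sup_{\|g\|_{L^2}\le1}
  \big\|[u,U(t)g]\big\|_{L^2(I\times\R^2)}.
\end{equation}
If $w=U(t)f$ is a free wave, a null form estimate of classical type
gives $\omega_w(\R)\ls\|f\|_\Hs$. This bounds the $2$-variation of the
first Picard iterate. It just fails to close the iteration, since
$L^2$ estimates for free waves extend to functions of finite
$p$-variation automatically only when $p<2$. Our main point is that,
for any disjoint intervals $I_j$,
\begin{equation}\label{eq:key}
  \Big(\sum_j\omega_w(I_j)^{10}\Big)^{\frac1{10}}\ls\|f\|_\Hs.
\end{equation}
By H\"older's inequality, this lowers the variation exponent from $2$
to $\frac53$, which is all that is needed.

We prove \eqref{eq:key} by a $TT^*$ argument. The diagonal terms are
controlled by the classical estimate. In the off-diagonal terms the
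two times are separated, and no oscillation has to be exploited. The
kernel is singular only on the light cone, and there the null
structure selects exactly the component of a spinor which carries the
flux of charge through the cone. Finally, Cramer's rule lets us
regroup the three factors of the nonlinearity. Combined with finite
differences, it takes the place of the usual case analysis of
frequency interactions.

Several of these ideas have a history. The choice of an exponent
below $2$ is taken from \cite{CH}, and the decomposition into step
functions in Section \ref{sect:spaces} is the embedding
$V^p\subset U^q$ of \cite{KT,HHK}. The estimate for free waves is
proved by the method of Klainerman and Machedon \cite{KM,FK}. For
frequency localized transversal waves, statements close to
\eqref{eq:key} are known: see Tao's inverse theorem \cite{Tao2}, and
the $U^2\times V^2$ estimates of \cite{Ca,CH2}. Energy estimates along
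light cones enter the bilinear theory in \cite{Tao1,KRT}. The link
between the spinorial null structure and local charge conservation
also underlies Li's estimates for free Dirac waves in three dimensions
\cite{Li}. Factors of the nonlinearity are regrouped, after angular
localization, in \cite[Section 5]{BH}. What appears to be new is the
estimate \eqref{eq:key} without any localization, its direct proof,
and the resulting iteration.

After fixing notation, we prove the kernel and flux bounds in Section
\ref{sect:le}. Section \ref{sect:null} collects the algebra of the
nonlinearity, and Section \ref{sect:spaces} describes the space $X$.
In Section \ref{sect:bil} we prove \eqref{eq:key} and extend it to
$X$. Section \ref{sect:dirac} contains the trilinear estimate and the
proof of Theorem \ref{thm:main}.

\subsection{Notation}
All constants implicit in $\ls$, $\approx$ and $\Oc(\cdot)$ are
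absolute; in particular they do not depend on $M$. Inner products are
linear in the first argument.

The matrices $\alpha^1=\gamma^0\gamma^1$, $\alpha^2=\gamma^0\gamma^2$
and $\beta=\gamma^0$ are the three Pauli matrices. They are Hermitian
and traceless, they anticommute, and their squares are $1$. We use the
same letter for a Fourier multiplier and its symbol, and put
\[
H(\xi)=\alpha\cdot\xi+M\beta,\quad E(\xi)=(M^2+|\xi|^2)^{\frac12},
\quad \Pi_\pm=\tfrac12\big(1\pm H/E\big).
\]
The $\Pi_\pm(\xi)$ are orthogonal projections of rank one, and
\[
U(t)=e^{-itH}=e^{-itE}\Pi_++e^{itE}\Pi_-.
\]
This group is unitary on $L^2$ and on $\Hs$. A \emph{free wave} is a
function $U(t)g$. For $x\in\R^2\setminus\{0\}$ we write
$\hat x=x/|x|$ and define the orthogonal projections
\[
P_\pm(x)=\tfrac12(1\pm\alpha\cdot\hat x).
\]
They satisfy $\beta P_+(x)\beta=P_-(x)=P_+(-x)$.

\section{Linear estimates}\label{sect:le}

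\subsection{The kernel of the propagator}
For $\nu>0$, let $K_\nu(t,x)$ be the convolution kernel of
$E^{-1}e^{-\nu E}U(t)$. The parameter $\nu$ only serves to make the
symbol integrable.

\begin{pro}\label{pro:kernel}
  For $t>0$, $|x|\notin\{0,t\}$ and $a,b\in\C^2$ we have, uniformly in
  $\nu$,
  \begin{equation}\label{eq:kernel}
    |\la K_\nu(t,x)\beta a,\beta b\ra|\ls
    \frac{|P_-(x)a|\,|P_-(x)b|}{t^{\frac12}\,|t-|x||^{\frac12}}
    +\frac{|a|\,|b|}{t}.
  \end{equation}
\end{pro}

\begin{proof}
  For $\re\zeta>0$, let $Y_\zeta$ and $W_\zeta$ be the kernels of
  $E^{-1}e^{-\zeta E}$ and $HE^{-2}e^{-\zeta E}$. With
  $\zeta_\pm=\nu\pm it$ we have
  \begin{equation}\label{eq:KYW}
    K_\nu=\frac12\sum_\pm\big(Y_{\zeta_\pm}\pm W_{\zeta_\pm}\big),
    \qquad W_\zeta=\int_0^\infty HY_{\zeta+r}\,dr.
  \end{equation}
  The first kernel is explicit:
  \[
  Y_\zeta(x)=\frac{e^{-|M|R_\zeta}}{2\pi R_\zeta},\qquad
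  R_\zeta=\sqrt{\zeta^2+|x|^2},\quad \re R_\zeta>0.
  \]
  Indeed, for real $\zeta$ the right-hand side is twice the
  fundamental solution of $M^2-\Delta$ on $\R^3$ at the point
  $(\zeta,x)$, and the Fourier transform of that solution in $x$ is
  $e^{-\zeta E}/(2E)$. The general case follows by analytic
  continuation.

  From this formula we get
  $\nabla_xY_\zeta=\zeta^{-1}x\,\partial_\zeta Y_\zeta$ and
  $\partial_\zeta(R_\zeta Y_\zeta)=-|M|\zeta Y_\zeta$. Hence
  \[
  HY_\zeta=-\zeta^{-1}\partial_\zeta A_\zeta,\qquad\text{where }
  A_\zeta=\big(i\alpha\cdot x+\sgn(M)R_\zeta\beta\big)Y_\zeta,
  \]
  and an integration by parts in \eqref{eq:KYW} gives
  \begin{equation}\label{eq:W}
    W_\zeta=\frac{A_\zeta}{\zeta}
    -\int_0^\infty\frac{A_{\zeta+r}}{(\zeta+r)^2}\,dr.
  \end{equation}

  Let $\zeta=\zeta_\pm$ and $\zeta'=\zeta+r$. In the product
  $|R_{\zeta'}|^2=|\zeta'-i|x||\,|\zeta'+i|x||$ both factors are at
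  least $r$, and one of them is at least $|\zeta'|$. Moreover,
  $|x|\le|R_{\zeta'}|+|\zeta'|$. Therefore
  \[
  |A_{\zeta'}|\ls1+|\zeta'|/|R_{\zeta'}|\ls(|\zeta'|/r)^{\frac12},
  \]
  and the integral in \eqref{eq:W} is bounded by a multiple of
  \[
  \int_0^\infty r^{-\frac12}(r^2+t^2)^{-\frac34}\,dr\approx t^{-1}.
  \]
  Since $|R_\zeta Y_\zeta|\le1$ and $|\zeta|\ge t$, we conclude that
  $W_\zeta=i\zeta^{-1}(\alpha\cdot x)Y_\zeta+\Oc(t^{-1})$.

  Next, $|\zeta_\pm\mp i|x||$ is the smaller of the two factors of
  $|R_{\zeta_\pm}|^2$. It is thus at most $|R_{\zeta_\pm}|$, so that
  \[
  \Big|\Big(\frac{i|x|}{\zeta_\pm}\mp1\Big)Y_{\zeta_\pm}\Big|\le t^{-1},
  \qquad
  W_{\zeta_\pm}=\pm(\alpha\cdot\hat x)Y_{\zeta_\pm}+\Oc(t^{-1}).
  \]
  Inserting this into \eqref{eq:KYW}, we find
  \[
  K_\nu(t,x)=(Y_{\zeta_+}+Y_{\zeta_-})P_+(x)+\Oc(t^{-1}).
  \]
  Now \eqref{eq:kernel} follows from
  $|R_{\zeta_\pm}|^2\ge t\,|t-|x||$ and $\beta P_+\beta=P_-$.
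\end{proof}

\subsection{Energy estimates along light cones}
The singular factor in \eqref{eq:kernel} is matched by the following
form of the conservation of charge.

\begin{pro}\label{pro:flux}
  Let $z=U(t)g$ with $g\in L^2$. For every bounded interval $I$, every
  $(t_0,x_0)\in\R\times\R^2$ and either choice of sign,
  \begin{equation}\label{eq:flux}
    \int_I\int_{\R^2}
    \frac{|P_\mp(x-x_0)z(t,x)|^2}{|t-t_0\mp|x-x_0||^{\frac12}}\,dx\,dt
    \ls|I|^{\frac12}\|g\|_{L^2}^2.
  \end{equation}
\end{pro}

\begin{proof}
  By translation and Fatou's lemma we may assume that $(t_0,x_0)=0$
  and that $g$ is a Schwartz function. The region where
  $|t\mp|x||>|I|$ contributes at most
  $|I|^{-\frac12}|I|\,\|g\|_{L^2}^2$. For the remaining region, let
  $\chi$ be the primitive of $|r|^{-\frac12}1_{\{|r|\le|I|\}}$ which
  vanishes at $-\infty$, so that $0\le\chi\le4|I|^{\frac12}$. The
  conservation law $\partial_t|z|^2+\partial_j\la\alpha^jz,z\ra=0$
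  yields
  \begin{align*}
    \frac{d}{dt}\int\chi(t\mp|x|)|z|^2\,dx
    &=\int\chi'(t\mp|x|)\big(|z|^2\mp\la(\alpha\cdot\hat x)z,z\ra\big)\,dx\\
    &=2\int\chi'(t\mp|x|)\,|P_\mp(x)z|^2\,dx,
  \end{align*}
  and it remains to integrate over $I$.
\end{proof}

\section{Reduction and null structure}\label{sect:null}
After multiplication by $\gamma^0$, equation \eqref{eq:dirac} becomes
\[
\partial_t\psi+iH\psi=i\la\beta\psi,\psi\ra\beta\psi.
\]
Let $\Cc a=\alpha^1\bar a=(\bar a_2,\bar a_1)$ denote charge
conjugation. It is an antilinear involution and an isometry of $L^2$
and of $\Hs$. The matrices $\alpha^1,\beta$ are real and $\alpha^2$ is
imaginary, so $\Cc H=-H\Cc$. Thus
\begin{equation}\label{eq:C}
  \Cc U(t)=U(t)\Cc,\qquad \la\beta a,b\ra=[a,\Cc b],
\end{equation}
where the second identity is immediate from $[a,b]=a_1b_2-a_2b_1$. We
define the trilinear operator
\[
\Nc(u,v,w)(t)=\int_0^tU(t-t')\big([u,v]\beta w\big)(t')\,dt'.
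\]
If $u,v,w\in C(I;\Hs)$, the integrand is continuous with values in the
dual space $\Hs^*$, because $\Hs\subset L^4$ and
$L^{\frac43}\subset\Hs^*$. For $\psi\in C(I;\Hs)$, the problem
\eqref{eq:dirac} is therefore equivalent to
\begin{equation}\label{eq:duhamel}
  \psi=U(t)\psi_0+i\Nc(\psi,\Cc\psi,\psi).
\end{equation}

We need two properties of the determinant. The first is the simplest
of the Fierz identities. The second is an exact form of the null
structure identified in \cite{DFS}.

\begin{lem}\label{lem:null}
  {\rm i)} For all $a,b,c\in\C^2$,
  \begin{equation}\label{eq:cramer}
    [a,b]c=[c,b]a+[a,c]b.
  \end{equation}

  {\rm ii)} Let $s_1,s_2\in\{\pm1\}$ and $E_j=E(\xi_j)>0$. If $a,b$
  are unit vectors in the ranges of $\Pi_{s_1}(\xi_1)$ and
  $\Pi_{s_2}(\xi_2)$, respectively, then
  \begin{equation}\label{eq:symbol}
    |[a,b]|^2=s_1s_2\frac{\sigma-4M^2}{4E_1E_2},\qquad
    \sigma=(s_1E_1+s_2E_2)^2-|\xi_1+\xi_2|^2.
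  \end{equation}
  In particular, $\sigma\ge4M^2$ if $s_1=s_2$.
\end{lem}

\begin{proof}
  Part i) is Cramer's rule. For ii), we compute
  \begin{align*}
    |[a,b]|^2=1-|\la a,b\ra|^2
    &=1-\tr\big(\Pi_{s_1}(\xi_1)\Pi_{s_2}(\xi_2)\big)\\
    &=\frac12\Big(1-s_1s_2\frac{\xi_1\cdot\xi_2+M^2}{E_1E_2}\Big)
  \end{align*}
  and use $\sigma=2M^2+2s_1s_2E_1E_2-2\xi_1\cdot\xi_2$.
\end{proof}

\section{Function spaces}\label{sect:spaces}
For a closed interval $I$ and $u\in C(I;\Hs)$, let
\[
\var_I(u)=\sup\Big(\sum_{j=1}^n
\|U(-t_j)u(t_j)-U(-t_{j-1})u(t_{j-1})\|_\Hs^{\frac53}\Big)^{\frac35},
\]
with the supremum over all finite sequences $t_0<\dots<t_n$ in $I$. The
norm
\[
\|u\|_{X(I)}=\sup_{t\in I}\|u(t)\|_\Hs+\var_I(u)
\]
makes $X(I)$ a Banach space, and we abbreviate $X=X(\R)$. This norm is
invariant under $\Cc$ and under translations. Any $u\in X(I)$ extends
to an element of $X$ with the same norm: continue it by free waves
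outside $I$. If $u\in X$, then $U(-t)u(t)$ converges in $\Hs$ as
$t\to\pm\infty$, since otherwise its variation would be infinite.

The next lemma is standard \cite{KT,HHK}. We include the short proof.

\begin{lem}\label{lem:steps}
  Every $u\in X$ is the sum of a series $\sum_{n\ge0}u_n$, convergent
  in $\Hs$ uniformly in $t$, such that
  \[
  u_n=\sum_k1_{J_{n,k}}(t)U(t)f_{n,k},\qquad
  \sum_{n\geq 0}\Big(\sum_k\|f_{n,k}\|_\Hs^2\Big)^{\frac12}\ls\|u\|_X.
  \]
  Here, for each $n$, the $J_{n,k}$ form a finite partition of $\R$
  into intervals.
\end{lem}

\begin{proof}
  Let $\|u\|_X=1$ and $v(t)=U(-t)u(t)$, extended continuously to
  $[-\infty,\infty]$. Fix $n\ge0$. Put $t_0=-\infty$, and let
  $t_{k+1}$ be the first time $t>t_k$ at which
  $\|v(t)-v(t_k)\|_\Hs=2^{-n}$, as long as there is one. This happens
  at most $2^{\frac{5n}3}$ times. Let $v_n$ be the step function which
  takes the value $v(t_k)$ from $t_k$ until the next of these times,
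  or until $+\infty$ if there is none. Then
  $\|v(t)-v_n(t)\|_\Hs\le2^{-n}$ for all $t$.

  With $v_{-1}=0$, the difference $v_n-v_{n-1}$ has
  $\Oc(2^{\frac{5n}3})$ steps, with values of norm at most
  $3\cdot2^{-n}$. The $\ell^2$ norm of these values is
  $\Oc(2^{-\frac n6})$, so we may take $u_n=U(t)(v_n-v_{n-1})$.
\end{proof}

We will measure the half derivative in $\Hs$ by finite differences.
Let $T_hf=f(\cdot+h)$ for $h\in\R^2$. To include the $L^2$ part of the
norm, we add a point $h=\infty$ and set $T_\infty=0$. Let
$\Delta_h=1-T_h$, and let $\mu$ be the measure $|h|^{-3}dh$ on $\R^2$
together with an atom of mass $|M|$ at $\infty$. Since
$\int_{\R^2}|1-e^{ih\cdot\xi}|^2|h|^{-3}dh$ is a constant multiple of
$|\xi|$, Plancherel's theorem shows that
\begin{equation}\label{eq:diff}
  \|f\|_\Hs^2\approx\int\|\Delta_hf\|_{L^2}^2\,d\mu(h).
\end{equation}
This holds for all $f\in\Hs^*$, in the sense that if one side is
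finite then so is the other. The operators $T_h$ commute with $U(t)$
and preserve products, and by \eqref{eq:omega}
\begin{equation}\label{eq:trans}
  \omega_{T_hu}(I)\le\omega_u(I).
\end{equation}

\section{Bilinear estimates}\label{sect:bil}
The following proposition contains all the estimates needed for the
nonlinear problem.

\begin{pro}\label{pro:bil}
  Let $u,v\in X$.

  {\rm i)} For every finite family of disjoint intervals $I_j$,
  \begin{equation}\label{eq:bil1}
    \Big(\sum_j\omega_u(I_j)^{10}\Big)^{\frac1{10}}\ls\|u\|_X.
  \end{equation}

  {\rm ii)} If $u_h$ stands for either $u$ or $T_hu$, then
  \begin{equation}\label{eq:bil2}
    \Big(\int\big\|[u_h,\Delta_hv]\big\|_{L^2(\R\times\R^2)}^2\,d\mu(h)
    \Big)^{\frac12}\ls\|u\|_X\|v\|_X.
  \end{equation}
\end{pro}

We derive it from two statements about free waves.

\begin{lem}\label{lem:free}
  For all $f\in\Hs$ and $g\in L^2$,
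  \[
  \big\|[U(t)f,U(t)g]\big\|_{L^2(\R\times\R^2)}\ls\|f\|_\Hs\|g\|_{L^2}.
  \]
\end{lem}

\begin{lem}\label{lem:key}
  The estimate \eqref{eq:key} holds for $w=U(t)f$, for every $f\in\Hs$
  and every finite family of disjoint intervals $I_j$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{pro:bil}]
  i) Decompose $u$ as in Lemma \ref{lem:steps}, and write
  $w_{n,k}=U(t)f_{n,k}$. For any interval $I$ we have
  \[
  \omega_u(I)\le\sum_n\omega_{u_n}(I),\qquad
  \omega_{u_n}(I)^2\le\sum_k\omega_{w_{n,k}}(I)^2.
  \]
  The triangle inequality in $\ell^5_j$ and Lemma \ref{lem:key} give
  \[
  \|\omega_{u_n}(I_j)\|_{\ell^{10}_j}^2
  \le\sum_k\|\omega_{w_{n,k}}(I_j)\|_{\ell^{10}_j}^2
  \ls\sum_k\|f_{n,k}\|_\Hs^2.
  \]
  Taking square roots and summing over $n$ proves \eqref{eq:bil1}.

  ii) Now apply Lemma \ref{lem:steps} to $v$. By \eqref{eq:omega} and
  \eqref{eq:trans},
  \[
  \big\|[u_h,\Delta_hv_n]\big\|_{L^2}^2
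  \le\sum_k\big\|[u_h,U(t)\Delta_hf_{n,k}]\big\|_{L^2}^2
  \le\omega_u(\R)^2\sum_k\|\Delta_hf_{n,k}\|_{L^2}^2.
  \]
  We integrate in $h$ using \eqref{eq:diff}, take square roots and sum
  over $n$. Since $\omega_u(\R)\ls\|u\|_X$ by i), this proves
  \eqref{eq:bil2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:free}]
  By density we may assume that
  $\hat f,\hat g\in C_c^\infty(\R^2\setminus\{0\})$. Let $(\tau,\eta)$
  be the variables dual to $(-t,x)$. We write $\sigma=\tau^2-|\eta|^2$,
  $E_1=E(\xi)$, $E_2=E(\eta-\xi)$, and define
  \[
  B_{s_1,s_2}(\tau,\eta)=\int\delta(\tau-s_1E_1-s_2E_2)
  \frac{|\hat f(\xi)|\,|\hat g(\eta-\xi)|}{\sqrt{E_1E_2}}\,d\xi.
  \]
  By \eqref{eq:symbol}, the space-time Fourier transform of
  $[U(t)f,U(t)g]$ is bounded pointwise by a multiple of
  $\sum_{s_1,s_2}(|\sigma|^{\frac12}+|M|)B_{s_1,s_2}$.

  We claim that it suffices to prove
  \begin{equation}\label{eq:B}
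    \big\||\sigma|^{\frac12}B_{s_1,s_2}\big\|_{L^2}
    \ls\|f\|_\Hs\|g\|_{L^2}.
  \end{equation}
  If $s_1=s_2$, then $|M|\le|\sigma|^{\frac12}$ on the support of
  $B_{s_1,s_2}$, so \eqref{eq:B} also controls
  $|M|\,\|B_{s_1,s_2}\|_{L^2}$. In general, $B_{s_1,s_2}$ is a
  constant multiple of the Fourier transform of the scalar function
  \[
  e^{-is_1tE}E^{-\frac12}\F^{-1}|\hat f|\cdot
  e^{-is_2tE}E^{-\frac12}\F^{-1}|\hat g|.
  \]
  Conjugating the second factor does not change the $L^2$ norm of this
  product, while it replaces $s_2$ by $-s_2$ and $|\hat g|$ by
  $|\hat g(-\cdot)|$. So the bound for $|M|\,\|B_{s_1,s_2}\|_{L^2}$
  holds for $s_1\neq s_2$ as well, and the claim follows.

  By the Cauchy--Schwarz inequality,
  \[
  |\sigma|B_{s_1,s_2}^2\le Q(\tau,\eta)
  \int\delta(\tau-s_1E_1-s_2E_2)
  E_1|\hat f(\xi)|^2|\hat g(\eta-\xi)|^2\,d\xi,
  \]
  where
  \[
  Q(\tau,\eta)=|\sigma|\int\delta(\tau-s_1E_1-s_2E_2)
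  \frac{d\xi}{E_1^2E_2}.
  \]
  Thus \eqref{eq:B} follows by integration in $(\tau,\eta)$, once we
  show that $Q\ls1$ for $\sigma\neq0$ and $\eta\ne0$. We have
  $(\tau-s_1E_1)^2-E_2^2=\sigma-2s_1\tau E_1+2\eta\cdot\xi$, and hence
  \[
  Q\le2|\sigma|\int\delta(\sigma-2s_1\tau E_1+2\eta\cdot\xi)
  \frac{d\xi}{E_1^2}.
  \]
  In polar coordinates $d\xi=E_1\,dE_1\,d\theta$. Moreover,
  $\int_0^{2\pi}\delta(a+b\cos\theta)\,d\theta$ equals
  $2(b^2-a^2)^{-\frac12}$ for $|a|<b$ and vanishes for $|a|>b$. After
  the substitution $y=1/E_1$ we obtain
  \[
  Q\le4|\sigma|\int_{\{q>0\}}\frac{dy}{\sqrt{q(y)}},\qquad
  q(y)=4|\eta|^2(1-M^2y^2)-(\sigma y-2s_1\tau)^2.
  \]
  The quadratic polynomial $q$ has leading coefficient
  $-(\sigma^2+4M^2|\eta|^2)$. The last integral is therefore either
  $0$ or $\pi(\sigma^2+4M^2|\eta|^2)^{-\frac12}$, and $Q\le4\pi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
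  By monotone convergence we may assume that the intervals are bounded
  and of positive length. It suffices to show that any $N$ such
  intervals satisfy
  \begin{equation}\label{eq:N}
    \sum_{j=1}^N\omega_w(I_j)\ls N^{\frac78}\|f\|_\Hs.
  \end{equation}
  Indeed, applied to the $k$ largest of the numbers $\omega_w(I_j)$,
  this shows that the $k$-th largest is
  $\Oc(k^{-\frac18}\|f\|_\Hs)$, and $\sum_kk^{-\frac{10}8}<\infty$.

  {\it Step 1: Duality.} Given a bounded interval $I$, consider
  \begin{equation}\label{eq:phi}
    \varphi=E^{-\frac12}\int_IU(-t)(G\beta z)(t)\,dt,
  \end{equation}
  where $G$ is a scalar function with
  $\|G\|_{L^2(I\times\R^2)}\le1$ and $z$ is a free wave with
  $\|z(0)\|_{L^2}\le1$. We say that $\varphi$ is \emph{attached} to
  $I$. Note that
  \begin{equation}\label{eq:L1}
    \|G\beta z\|_{L^1(I\times\R^2)}\le|I|^{\frac12}.
  \end{equation}
  By \eqref{eq:C}, $\Cc z$ is a free wave and
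  \[
  \la E^{\frac12}f,\varphi\ra_{L^2}
  =\int_I\int_{\R^2}\overline G\,[w,\Cc z]\,dx\,dt.
  \]
  Since $f$ is arbitrary, Lemma \ref{lem:free} shows that
  $\|\varphi\|_{L^2}\ls1$. Also, $\omega_w(I)$ is the supremum of
  $\re\la E^{\frac12}f,\varphi\ra_{L^2}$ over all $\varphi$ attached to
  $I$. Therefore \eqref{eq:N} follows if we prove that
  \begin{equation}\label{eq:dual}
    \Big\|\sum_{j=1}^N\varphi_j\Big\|_{L^2}^2\ls N^{\frac74}
  \end{equation}
  whenever each $\varphi_j$ is attached to $I_j$.

  {\it Step 2: Separated intervals.} Let $\varphi,\varphi'$ be
  attached to intervals $I,I'$ at distance $d>0$, with data $G,z$ and
  $G',z'$ in \eqref{eq:phi}. We claim that
  \begin{equation}\label{eq:sep}
    |\la\varphi,\varphi'\ra_{L^2}|\ls\rho^{\frac14},\qquad
    \rho=\frac{|I|\,|I'|}{d^2}.
  \end{equation}
  As $\|\varphi\|_{L^2},\|\varphi'\|_{L^2}\ls1$, we may assume that
  $\rho\le1$. By symmetry we may assume that $I'$ lies to the right of
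  $I$. Below, $G,z$ are evaluated at $(t,x)\in I\times\R^2$, and
  $G',z'$ at $(t',x')\in I'\times\R^2$. Double integrals are over both
  points. By \eqref{eq:L1} and Fubini's theorem,
  \[
  \la e^{-\nu E}\varphi,\varphi'\ra_{L^2}
  =\iint G\,\overline{G'}\,
  \la K_\nu(t'-t,x'-x)\beta z,\beta z'\ra.
  \]
  Put
  \[
  \kappa=|t'-t-|x'-x||^{-\frac12},\qquad P=P_-(x'-x)=P_+(x-x').
  \]
  We apply \eqref{eq:kernel} and \eqref{eq:L1} and let $\nu\to0$. This
  gives
  \[
  |\la\varphi,\varphi'\ra_{L^2}|\ls
  d^{-\frac12}\iint\kappa\,|G|\,|Pz|\,|G'|\,|Pz'|+\rho^{\frac12}.
  \]
  By the Cauchy--Schwarz inequality, the double integral is at most
  \[
  \Big(\iint|G|^2\,\kappa\,|Pz'|^2\Big)^{\frac12}
  \Big(\iint|G'|^2\,\kappa\,|Pz|^2\Big)^{\frac12}.
  \]
  In the first factor we integrate in $(t',x')$ first, using
  \eqref{eq:flux} with the upper sign and vertex $(t,x)$. In the
  second we integrate in $(t,x)$ first, using \eqref{eq:flux} with the
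  lower sign and vertex $(t',x')$. The product is
  $\Oc(|I'|^{\frac14}|I|^{\frac14})$, which proves \eqref{eq:sep}.

  We can remove the dependence on $|I'|$. For $n\ge0$, let $I'_n$ be
  the set of $t'\in I'$ with $2^nd\le\dist(t',I)<2^{n+1}d$. Then
  $\varphi'$ is a finite sum of functions attached to the intervals
  $I_n'$, and the pair $I,I_n'$ has $\rho\le2^{-n}|I|/d$. Summing
  \eqref{eq:sep} over $n$, we obtain
  \begin{equation}\label{eq:sep2}
    |\la\varphi,\varphi'\ra_{L^2}|\ls(|I|/d)^{\frac14}.
  \end{equation}

  {\it Step 3: Summation.} We have
  \[
  \Big\|\sum_{j=1}^N\varphi_j\Big\|_{L^2}^2
  \le2\sum_{i=1}^N\ \sum_{j:\,|I_j|\ge|I_i|}
  |\la\varphi_i,\varphi_j\ra_{L^2}|.
  \]
  Fix $i$ and consider only the intervals which are at least as long
  as $I_i$. The $k$-th of them to the right of $I_i$ has distance at
  least $(k-1)|I_i|$ from $I_i$, and the same is true on the left. By
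  \eqref{eq:sep2} for $k\ge2$, and by $\|\varphi_j\|_{L^2}\ls1$ for
  $k=1$ and for $j=i$, the inner sum is
  \[
  \ls\sum_{k=1}^Nk^{-\frac14}\ls N^{\frac34}.
  \]
  This proves \eqref{eq:dual}.
\end{proof}

\begin{rmk}
  The exponents $10$ and $\frac53$ have no special meaning. Any finite
  exponent in \eqref{eq:key} would lead to a variation exponent below
  $2$, which is all that Lemma \ref{lem:steps} requires.
\end{rmk}

\section{The Dirac nonlinearity}\label{sect:dirac}
We can now estimate the Duhamel term.

\begin{thm}\label{thm:tri}
  There is an absolute constant $C_0$ such that, for all
  $u,v,w\in X$, we have $\Nc(u,v,w)\in X$ and
  \begin{equation}\label{eq:tri}
    \|\Nc(u,v,w)\|_X\le C_0\|u\|_X\|v\|_X\|w\|_X.
  \end{equation}
  Moreover, $\var_I(\Nc(u,v,w))\to0$ as $|I|\to0$.
\end{thm}

\begin{proof}
  Let $F=[u,v]\beta w$. The Leibniz rule for differences gives
  \[
  \Delta_hF=[\Delta_hu,v]\beta w+[T_hu,\Delta_hv]\beta w
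  +[T_hu,T_hv]\beta\Delta_hw.
  \]
  By \eqref{eq:cramer}, the last term equals
  \[
  [\Delta_hw,T_hv]\beta T_hu+[T_hu,\Delta_hw]\beta T_hv.
  \]
  Hence $\Delta_hF$ is a sum of four terms
  $\pm[a_h,\Delta_hb]\beta c_h$, where $(a,b,c)$ is a permutation of
  $(u,v,w)$, $a_h$ is $a$ or $T_ha$, and $c_h$ is $c$ or $T_hc$. For
  each of these terms and each interval $I$, put
  \[
  \Lambda(I)=\Big(\int\big\|[a_h,\Delta_hb]\big\|_{L^2(I\times\R^2)}^2
  \,d\mu(h)\Big)^{\frac12}.
  \]
  By \eqref{eq:bil2}, $\Lambda(I)^2$ is the integral over $I$ of a
  function in $L^1(\R)$, and $\Lambda(\R)\ls\|a\|_X\|b\|_X$.

  Let $I$ be bounded, $G=[a_h,\Delta_hb]$, and let $g$ be a Schwartz
  function. By \eqref{eq:C}, \eqref{eq:omega} and \eqref{eq:trans},
  \begin{align*}
    \Big|\int_I\la U(-t)(G\beta c_h),g\ra_{L^2}\,dt\Big|
    &=\Big|\int_I\int_{\R^2}G\,[c_h,U(t)\Cc g]\,dx\,dt\Big|\\
    &\le\|G\|_{L^2(I\times\R^2)}\,\omega_c(I)\,\|g\|_{L^2}.
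  \end{align*}
  We take the supremum over $\|g\|_{L^2}\le1$, then the $L^2(d\mu)$
  norm, and use \eqref{eq:diff}. The result is
  \begin{equation}\label{eq:incr}
    \Big\|\int_IU(-t)F(t)\,dt\Big\|_\Hs\ls\sum\Lambda(I)\,\omega_c(I),
  \end{equation}
  where the sum runs over the four terms.

  The left-hand side of \eqref{eq:incr} is the norm of the increment
  of $U(-t)\Nc(u,v,w)(t)$ over $I$. Now let $I$ be any closed interval
  and let $I_j\subset I$ be finitely many disjoint bounded intervals.
  Since $\frac35=\frac12+\frac1{10}$, H\"older's inequality and
  \eqref{eq:bil1} give
  \[
  \|\Lambda(I_j)\,\omega_c(I_j)\|_{\ell^{5/3}_j}
  \le\|\Lambda(I_j)\|_{\ell^2_j}\|\omega_c(I_j)\|_{\ell^{10}_j}
  \ls\Lambda(I)\|c\|_X.
  \]
  Therefore
  \[
  \var_I(\Nc(u,v,w))\ls\sum\Lambda(I)\|c\|_X.
  \]
  The right-hand side tends to zero with $|I|$; in particular,
  $\Nc(u,v,w)$ is continuous in $\Hs$. As $\Nc(u,v,w)(0)=0$, the
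  choice $I=\R$ gives \eqref{eq:tri}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Choose $\varepsilon$ with $27C_0\varepsilon^2\le\frac12$. By
  \eqref{eq:tri}, the map $\psi\mapsto\Nc(\psi,\Cc\psi,\psi)$ has
  Lipschitz constant at most $\frac12$ on the closed ball of radius
  $3\varepsilon$ in $X$, and it vanishes at $0$. Also,
  $\|U(t)\psi_0\|_X=\|\psi_0\|_\Hs\le\varepsilon$. So the right-hand
  side of \eqref{eq:duhamel} is a contraction of the closed ball of
  radius $2\varepsilon$, and its fixed point $\psi$ is a global
  solution. Two such solutions satisfy
  \[
  \|\psi-\tilde\psi\|_X\le2\|\psi_0-\tilde\psi_0\|_\Hs,
  \]
  which is ii). Part iii) holds because $U(-t)\psi(t)$ converges in
  $\Hs$ as $t\to\pm\infty$, as it does for every element of $X$.

  It remains to prove uniqueness. Let $I\ni0$ be a compact interval
  and let $\phi\in X(I)$ be any solution with $\phi(0)=\psi_0$. The
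  set $S=\{t\in I:\phi(t)=\psi(t)\}$ is closed and contains $0$. Let
  $t_0\in S$, and let $J$ be a closed interval which is a neighborhood
  of $t_0$ in $I$. If $J$ is short enough, the last assertion of
  Theorem \ref{thm:tri}, applied to an extension of $\phi$, shows that
  \[
  \|\phi\|_{X(J)}\le\|\psi(t_0)\|_\Hs+2\var_J(\phi)\le3\varepsilon.
  \]
  We extend $\phi|_J$ and $\psi|_J$ to $\R$ by free waves and use the
  Lipschitz bound above with $t_0$ as the initial time. This gives
  $\|\phi-\psi\|_{X(J)}\le\frac12\|\phi-\psi\|_{X(J)}$, so that
  $J\subset S$. Thus $S$ is also open in $I$, and $S=I$.
\end{proof}

\end{document}
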